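\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\RR}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathcal C_{k,p}}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\oG}{\overline\Gamma}
\title{Sharp Capacity Inequalities for the Gradient-Weighted\\ Hessian Operator on Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
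\begin{document}
\maketitle

\begin{abstract}
We bound the capacity of the gradient-weighted $k$-Hessian operator by the integral of $H_k^\beta/H_{k-1}^{\beta-1}$ over the $k$-convex part of the boundary. The inequality is sharp and holds for every smooth bounded open set, every $1<p<n-k+1$, and every $\max\{1,p-1\}\le\beta<n-k$. It fails for all smaller positive $\beta$. For $\beta>1$ and connected boundary, only balls give equality. Wang and Yang obtained the case $\beta=p$ for star-shaped $k$-convex domains under five hypotheses on the potential. We remove all of these assumptions. The proof combines a Dirichlet principle for viscosity potentials with a monotonicity formula for an approximate inverse curvature flow. Both come from obstacle problems that are regularized by mean curvature flow.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^n$ be a bounded open set with smooth boundary and outward shape operator $h$. Put
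\[
 H_j=\binom{n-1}{j}^{-1}\sigma_j(h),\qquad
 A_j(\Omega)=\frac1\omega\int_{\partial\Omega}H_j\dd S,\qquad \omega=|\mathbb S^{n-1}|.
\]
The higher-order Minkowski inequality $A_k\ge A_{k-1}^{(n-k-1)/(n-k)}$ is classical for convex bodies \cite{Sch}. Guan and Li \cite{GL} proved it for star-shaped $k$-convex domains, using the flow of Gerhardt and Urbas \cite{Ger,Urb}. It was recently extended to spiral-star-shaped domains \cite{Li} and to all mean-convex domains of $\RR^3$ \cite{FM,LL}.

Curvature integrals also control capacities. Szeg\H o bounded the Newtonian capacity of a convex body in $\RR^3$ by its total mean curvature \cite{PS}. Bray and Miao \cite{BM} built test functions from inverse mean curvature flow, and this method gave sharp bounds for the capacity \cite{FS} and the $p$-capacity \cite{JX,LLX}. Agostiniani, Fogagnolo and Mazzieri \cite{AFM} bounded the $p$-capacity of any smooth domain by $\int|H_1|^p$, using the level sets of the potential. Related level-set inequalities for the $k$-Hessian equation are due to L.~Xiao \cite{LX} and to Ma and Zhang \cite{MZ}.

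Wang and Yang \cite{WY} introduced a common framework through the operator
\[
 \mathcal L_{k,p}w=\Div\bigl(|Dw|^{p-k-1}T_{k-1}(D^2w)Dw\bigr)=k|Dw|^{p-k-1}\sigma_k(M[w]),
\]
where $T_{k-1}$ is the Newton tensor and
\begin{equation}\label{eq:M}
 M[w]=PD^2wP,\qquad P=I+\Bigl(\sqrt{\tfrac{p-1}k}-1\Bigr)\frac{Dw\otimes Dw}{|Dw|^2}.
\end{equation}
Throughout the paper,
\[
 n\ge3,\qquad 1\le k\le n-2,\qquad d=n-k,\qquad 1<p<d+1,\qquad \alpha=\frac{d-p+1}{p-1}.
\]
In \cite{WY}, $p<d$, the domain is strictly star-shaped and strictly $k$-convex, and a potential $u$ on $E=\RR^n\setminus\overline\Omega$ is assumed to exist with the following properties.
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item $u$ is $C^1$ up to the boundary, $0<u<1$ in $E$, $u=1$ on $\partial\Omega$, and $u\to0$ at infinity.
\item $u$ is a $C^3$ solution of $\mathcal L_{k,p}u=0$ off its critical set, and is $C^3$ and noncritical at $\partial\Omega$.
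\item The level sets have $H_{k-1}>0$ at noncritical points.
\item The flux is conserved across the critical set.
\item $u\sim\mathsf a|x|^{-\alpha}$ at infinity, together with two derivatives.
\end{enumerate}
The normalized flux of $u$ then equals $\mathsf a^{p-1}$, and \cite[Theorem~A]{WY} states that
\begin{equation}\label{eq:WY}
 \bigl(\mathsf a^{p-1}\bigr)^{\frac{d-p}{d-p+1}}\le\frac1\omega\int_{\partial\Omega}\frac{H_k^p}{H_{k-1}^{p-1}}\dd S .
\end{equation}
Such potentials are constructed in \cite{WY2} when $p-1$ is small in terms of $\Omega$.

We use instead the Perron potential, which always exists. Call a continuous function $z$ \emph{admissible} if $M[\varphi]\in\oG_k$ whenever $\varphi\in C^2$ touches $z$ from above with $D\varphi\ne0$. Define
\begin{equation}\label{eq:cap}
\begin{gathered}
 u_\Omega=\inf\{-z:\ z\text{ is admissible on }\RR^n,\ z\le0,\ z\le-1\text{ on }\overline\Omega\},\\
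 \CC(\Omega)=\Bigl(\lim_{|x|\to\infty}|x|^\alpha u_\Omega(x)\Bigr)^{p-1}.
\end{gathered}
\end{equation}
Lemma~\ref{lem:perron} shows that $u_\Omega$ is a viscosity solution and that the limit exists. Let $\Sigma_+=\{x\in\partial\Omega:h(x)\in\Gamma_k\}$, and for $\beta>0$ set
\[
 \WW_\beta(\Omega)=\frac1\omega\int_{\Sigma_+}\frac{H_k^\beta}{H_{k-1}^{\beta-1}}\dd S .
\]

\begin{thmA}
Let $\Omega\subset\RR^n$ be any bounded open set with smooth boundary, let $1<p<n-k+1$, and let $\max\{1,p-1\}\le\beta<n-k$. Then
\begin{equation}\label{eq:main}
 \CC(\Omega)^{\frac{n-k-\beta}{n-k-p+1}}\le\WW_\beta(\Omega).
\end{equation}
Balls give equality. If $\beta>1$ and $\partial\Omega$ is connected, equality holds only for balls.
\end{thmA}

Every potential satisfying (P1)--(P3) lies below $u_\Omega$, by Appendix~\ref{app:comp}. Hence the case $\beta=p$ contains \eqref{eq:WY}. The smallest exponent gives
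\[
 \CC(\Omega)\le\WW_{p-1}(\Omega)\quad(p\ge2),\qquad
 \CC(\Omega)^{\frac1{n-k-p+1}}\le\Bigl(\frac1\omega\int_{\Sigma_+}H_k\dd S\Bigr)^{\frac1{n-k-1}}\quad(p\le2).
\]
For $k=1$ these are of the type proved in \cite{FS,JX}, so the main content of Theorem~A is the case $k\ge2$. The exponent cannot be lowered.

\begin{thmB}
If $0<\beta<\max\{1,p-1\}$, then \eqref{eq:main} fails even with an arbitrary constant on the right. It fails already among finite disjoint unions of smooth strictly convex bodies.
\end{thmB}

Two questions are left open. We do not characterize equality when $\beta=1$. We also do not prove the Minkowski inequality for all $k$-convex domains: the capacity is monotone under inclusion, whereas $A_{k-1}$ is not.

The proof of Theorem~A uses no regularity of $u_\Omega$ beyond continuity. We first show that the capacity is at most the energy $\int|Dv|^pH_{k-1}$ of any test function with $(k-1)$-convex levels. For $k\ge2$ this energy is not convex, and we argue by differentiating it along monotone families of envelopes. We then follow the idea of \cite{BM} and build a test function from an approximate solution of the flow with speed $H_{k-1}/H_k$. Its monotonicity formula adapts the divergence identities of \cite{AFM,WY}.

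Both steps rest on one regularity result for obstacle problems, Proposition~\ref{prop:env}. Its ingredients are the passage to steep graphs of Huisken and Ilmanen \cite{HI}, the invariance of $k$-convexity under mean curvature flow \cite{HS}, and Krylov's idea of cutting off an operator at large Hessians \cite{Kry}. Obstacle problems were proposed for curvature inequalities by Trudinger \cite{Tru}, and energies of envelopes are differentiated in a similar way in \cite{BB}.

Section~\ref{sec:not} fixes notation. Section~\ref{sec:env} treats the potential, the envelopes and the Dirichlet principle. Theorem~A is proved in Section~\ref{sec:mono} and Theorem~B in Section~\ref{sec:range}. The appendices contain the comparison with classical potentials and the first variation of the energy.

\section{Notation and geometric conventions}\label{sec:not}

We write $T_{-1}=0$, $T_j(A)=\sigma_j(A)I-AT_{j-1}(A)$, and $\Gamma_j=\{\sigma_1,\dots,\sigma_j>0\}$. The following facts are standard \cite{CNS}. The cone $\Gamma_j$ is convex and stable under addition of nonnegative matrices. On it, $\sigma_j^{1/j}$ is concave and $T_{j-1}>0$. Its closure is $\{\sigma_1,\dots,\sigma_j\ge0\}$, and $\sigma_j=0$ on $\partial\Gamma_j$.

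If $e$ is a unit vector and $A'$ is the restriction of the form $A$ to $e^\perp$, then
\begin{equation}\label{eq:rank}
 \sigma_j(A+te\otimes e)=\sigma_j(A)+t\sigma_{j-1}(A'),\qquad T_j(A+te\otimes e)e=T_j(A)e .
\end{equation}
If $A\in\Gamma_j$, then $A'\in\Gamma_{j-1}$. Conversely, if $A'\in\Gamma_{j-1}$, then $A+te\otimes e\in\Gamma_j$ for large $t$. Moreover,
\begin{equation}\label{eq:cone}
 A'\in\oG_{j-1}\ \text{ and }\ \sigma_j(A)>0\quad\Longrightarrow\quad A\in\Gamma_j .
\end{equation}
Indeed, if $A'\in\Gamma_{j-1}$, then $\sigma_j>0$ along the ray $A+te\otimes e$, $t\ge0$, which ends in $\Gamma_j$. The general case follows by considering $A+\delta I$.

For a function $w$ we write $q=|Dw|$. Where $q>0$, the symbols $\nu=Dw/q$, $h$, $H_j$ and the tangential gradient $\nabla$ refer to the level sets. We set $H_j=0$ where $q=0$. Define
\[
 V_j=\binom{n-1}{j}^{-1}q^{-j-1}T_j(D^2w)Dw,\qquad N_j=V_j\cdot Dq .
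\]
Expansion of the minors in a frame ending with $\nu$, and $\Div T_j(D^2w)=0$, give
\begin{equation}\label{eq:V}
\begin{gathered}
 N_j=w_{\nu\nu}H_j-\binom{n-1}{j}^{-1}q^{-1}T_{j-1}(h)(\nabla q,\nabla q),\\
 \sigma_{j+1}(D^2w)=q^{j+1}\sigma_{j+1}(h)+\binom{n-1}{j}q^jN_j,\\
 V_j\cdot\nu=H_j,\qquad \Div V_j=(n-1-j)H_{j+1}.
\end{gathered}
\end{equation}
Where $H_{k-1}>0$, put $F=H_k/H_{k-1}$. Newton's inequalities give $H_{k+1}\le FH_k$ and $T_{k-1}(h)\ge(\sigma_k/\sigma_{k-1})T_{k-2}(h)$; see \cite[Proposition~3.9(iv)]{WY}. Thus
\begin{equation}\label{eq:newton}
 H_{k+1}\le FH_k,\qquad N_k\le FN_{k-1}.
\end{equation}
If $h\in\Gamma_k$, the first inequality is strict unless $h$ is a multiple of $I$.

Let $\mathcal X$ be the space of functions on a ball that lie in $W^{2,r}$ for every $r<\infty$. Convergence in $\mathcal X$ means weak convergence in each $W^{2,r}$. It implies uniform convergence of gradients and weak $L^2$ convergence of the minors of the Hessian. Our divergence identities extend to $\mathcal X$ by mollification.

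A smooth function $w$ on a closed ball is \emph{quasi-admissible} if $D^2w+KDw\otimes Dw\in\Gamma_k$ for some constant $K$. Equivalently, $h\in\Gamma_{k-1}$ where $q>0$, and $D^2w\in\Gamma_k$ where $q=0$.

\begin{lemma}\label{lem:quasi}
If $w$ is quasi-admissible on $\overline B_R$, then $q>0$ a.e.\ and $q^{1-k}$ is integrable. If $w$ is also radial with $w_r>0$ near $\partial B_R$, then $\int_{B_R}H_{k-1}\dd x=\omega R^{d+1}/(d+1)$.
\end{lemma}

\begin{proof}
At a critical point $D^2w$ has rank at least $k$, so $k$ components of $Dw$ belong to a local coordinate system. This gives the first assertion. The second is trivial for $k=1$. For $k\ge2$, integrate $\Div V_{k-2}=(d+1)H_{k-1}$ against a cutoff $\chi(q/\lambda)$. The error is at most $C\int_{\{q<2\lambda\}}q^{1-k}$, which tends to zero with $\lambda$.
\end{proof}

From now on $\overline\Omega\subset B_{R_0}$ with $R_0\ge1$, and $r_0$ is a uniform interior ball radius of $\Omega$.

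\section{Exterior potentials and envelopes}\label{sec:env}

\subsection{Exterior potentials and capacity}

For a radial function with $f'>0$, the number $\sigma_k(M[f])$ has the sign of $(r^{\alpha+1}f')'$, and $f$ is admissible exactly when this is nonnegative. Let $z\le0$ be admissible and $z\le-b\le0$ on $\partial B_r(x_0)$. The function $-b(r/|x-x_0|)^\gamma$ with $\gamma>\alpha$ and $b>0$ cannot touch $z$ from above after adding a constant. Letting $\gamma\downarrow\alpha$ gives
\begin{equation}\label{eq:radial}
 z\le-b\,(r/|x-x_0|)^\alpha\qquad\text{outside }B_r(x_0).
\end{equation}

\begin{lemma}\label{lem:perron}
The function $u_\Omega$ is positive and Lipschitz, equals $1$ on $\overline\Omega$, and $-u_\Omega$ is admissible. No $\varphi$ with $D\varphi\ne0$ and $M[\varphi]\in\Gamma_k$ touches $-u_\Omega$ from below in $E$. The limit in \eqref{eq:cap} exists and is positive, and $\CC(B_R)=R^{d-p+1}$.
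\end{lemma}

\begin{proof}
Call the functions $z$ in \eqref{eq:cap} competitors. One competitor is $\max\{-1,-(R_0/|x|)^\alpha\}$. Applying \eqref{eq:radial} to interior balls shows that $u_\Omega>0$, and that $z(\cdot+y)-\alpha|y|/r_0$ is a competitor whenever $z$ is. Hence $u_\Omega$ is Lipschitz. The two viscosity properties follow from the usual Perron argument, and the value for a ball follows from \eqref{eq:radial}.

By \eqref{eq:radial}, $r^\alpha\min_{\partial B_r}u_\Omega$ is nondecreasing in $r$, and it is at most $R_0^\alpha$. We finish by Alexandrov reflection, as in \cite{CG}. Let $U$ be an open half-space disjoint from $B_{R_0}$, and let $x'$ be the mirror image of $x$. Replacing $z(x)$ by $\max\{z(x),z(x')\}$ in $U$ produces a competitor, so $u_\Omega(x)\le u_\Omega(x')$ for $x\in U$. If $|x|\ge|y|+2R_0$, the bisector of $x$ and $y$ misses $B_{R_0}$. Thus $\max_{\partial B_{r+2R_0}}u_\Omega\le\min_{\partial B_r}u_\Omega$, and the limit exists.
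\end{proof}

\subsection{A curvature constraint for graphs}

Fix $\eps>0$, $c\ge0$, $L_0>0$ and $1\le j\le n-1$. For a function $w$ on $\RR^n$ set
\begin{gather*}
 \hat w(x,y)=w(x)-\eps y,\qquad Q=|D\hat w|=(\eps^2+q^2)^{1/2},\qquad \Pi=(I-Q^{-2}Dw\otimes Dw)^{1/2},\\
 S[w]=\Pi D^2w\Pi-c\,Dw\otimes Dw,\qquad \mathcal Hw=\tr(\Pi^2D^2w).
\end{gather*}
The map $X\mapsto(\Pi X,Dw\cdot X/Q)$ is an isometry of $\RR^n$ onto $D\hat w^\perp$. It identifies $S[w]$ with the restriction of $D^2\hat w-cQ^2e_y\otimes e_y$.

A smooth $w$ is \emph{strict} if $S[w]\in\Gamma_j$ and $q<L_0+1$. A function on a compact set is \emph{approximable} if it is a uniform limit of strict functions. Constants are approximable, because $\delta|x|^2$ is strict for small $\delta>0$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $w_1$ be approximable on a closed ball $\overline B$, and let $w_2$ be approximable on the closure of a relatively open set $U\subset\overline B$. Suppose $w_2\le w_1$ on the relative boundary of $U$. Then the function equal to $\max\{w_1,w_2\}$ in $U$ and to $w_1$ elsewhere is approximable.
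\end{lemma}

\begin{proof}
We may assume that both functions are strict and that $w_2<w_1$ on the relative boundary. For large $m$, the functions $Z_i=e^{m\hat w_i}$ satisfy
\begin{equation}\label{eq:convex}
 D^2Z-\frac cm\frac{|DZ|^2}{Z}\,e_y\otimes e_y\in\Gamma_{j+1}.
\end{equation}
Indeed, for $Z=e^{m\hat w}$ this matrix is $mZ(D^2\hat w-cQ^2e_y\otimes e_y+mD\hat w\otimes D\hat w)$. Conversely, \eqref{eq:convex} implies $S[w]\in\Gamma_j$.

Since $|DZ|^2/Z$ is convex and homogeneous in $(Z,DZ)$, the $2$-jets satisfying \eqref{eq:convex} form a convex cone. Let $\mathsf M$ be a smooth, convex, nondecreasing, $1$-homogeneous function on $(0,\infty)^2$ that equals $\max\{s_1,s_2\}$ unless $\frac12<s_1/s_2<2$. The jet of $\mathsf M(Z_1,Z_2)$ is a nonnegative combination of the jets of $Z_1$ and $Z_2$, plus a nonnegative Hessian. So it satisfies \eqref{eq:convex}. The gradient of $m^{-1}\log\mathsf M(e^{mw_1},e^{mw_2})$ is a convex combination of $Dw_1$ and $Dw_2$, so this function is strict. For large $m$ it equals $w_1$ near the relative boundary, and it converges to the maximum.
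\end{proof}

The equation $\partial_tw=\mathcal Hw$ says that the graph of $w/\eps$ moves by mean curvature. For Lipschitz data on $\RR^n$ it has a solution $\mathsf H_tw$ that is smooth for $t>0$ \cite{EH}. The semigroup $\mathsf H_t$ preserves order and Lipschitz constants, and commutes with adding constants. The equation is then uniformly parabolic, so local estimates of all orders hold, up to $t=0$ where the data are smooth \cite{LSU}.

\begin{lemma}\label{lem:mcf}
Let $\partial_tw=\mathcal Hw$. Where $S[w]\in\Gamma_j$, the function $G=\sigma_j(S[w]/Q)^{1/j}$ satisfies $\partial_tG\ge\tr(\Pi^2D^2G)$.
\end{lemma}

\begin{proof}
On the graph let $A$ be the shape operator, $v=\eps/Q$ the vertical component of the normal, and $e$ the gradient of the height. Then $S/Q=\hat S:=A-c\eps\,e\otimes e/v$. Let $\Box$ be the heat operator of the flow, with tensors written in a time-dependent orthonormal frame. On functions, $\Box=\partial_t-\tr(\Pi^2D^2\,\cdot\,)$. The standard evolution equations are
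\[
 \Box A=|A|^2A,\qquad \Box v=|A|^2v,\qquad \Box e=A^2e .
\]
They give
\[
 \Box\frac{e\otimes e}{v}=\frac{A^2e\otimes e+e\otimes A^2e-|A|^2e\otimes e}{v}-\frac2v\sum_l\Bigl(\nabla_le-\frac{\nabla_lv}{v}e\Bigr)^{\otimes2},
\]
and therefore
\[
 \Box\hat S\ge|A|^2\hat S+\frac{c\eps}{v}\bigl(2|A|^2e\otimes e-A^2e\otimes e-e\otimes A^2e\bigr).
\]
By \eqref{eq:rank}, $T_{j-1}(\hat S)e=T_{j-1}(A)e$. Since $A\ge\hat S$, we have $A\in\Gamma_j$. Thus $T_{j-1}(A)$ is positive and commutes with $A$, so
\[
 T_{j-1}(\hat S)(A^2e,e)\le|A|^2T_{j-1}(\hat S)(e,e).
\]
It follows that $\tr(T_{j-1}(\hat S)\Box\hat S)\ge0$. Concavity of $\sigma_j^{1/j}$ gives $\Box G\ge0$.
\end{proof}

\subsection{Regularity of envelopes}

Let $B=B_R$ with $R>4$, and let $\mathcal N=\overline B\setminus B_{R-3}$. Let $\phi$ be $L_0$-Lipschitz on $\RR^n$ with $D^2\phi\le(\Lambda_0/n)I$ in the sense of distributions, where $\Lambda_0\ge0$. Assume that $\phi$ is smooth and strict near $\mathcal N$.

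Let $\mathcal B$ be a closed set of pairs $(Dw,D^2w)$ that is stable under increasing $D^2w$ and contains $\{\mathcal Hw\ge\Lambda\}$ for some $\Lambda>0$. A \emph{subsolution} is an approximable function $w\le\phi$ on $\overline B$ all of whose upper test functions in $B$ have their derivatives in $\mathcal B$. The condition involving $\mathcal B$ is preserved by uniform limits and by the gluing in Lemma~\ref{lem:glue}.

\begin{proposition}\label{prop:env}
Suppose that some subsolution $\underline w$ equals $\phi$ on $\mathcal N$. Then there is a largest subsolution $\psi$. It is $L_0$-Lipschitz, belongs to $\mathcal X$, and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\psi$ is a limit in $\mathcal X$ of strict functions equal to $\phi$ near $\partial B$. In particular $S[\psi]\in\oG_j$ a.e.
\item At almost every point of $\{\psi<\phi\}$, either $S[\psi]\notin\Gamma_j$ or $(D\psi,D^2\psi)\notin\operatorname{int}\mathcal B$.
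\end{enumerate}
If $\eps,c,L_0,\underline w$ and the values of $\phi$ outside $B_{R-3}$ are fixed, the $W^{2,r}$ norms of $\psi$ are bounded in terms of $\Lambda$ and $\Lambda_0$.
\end{proposition}

\begin{proof}
\emph{Step 1. Existence.} Let $\psi$ be the supremum of all subsolutions, extended by $\phi$ outside $B$. If $w$ is a subsolution and $|y|<1$, we can glue $w(\cdot+y)-L_0|y|$ to $\underline w$ in $B_{R-1}$. Hence $\psi$ is $L_0$-Lipschitz. Subsolutions are closed under maxima, so Dini's argument shows that $\psi$ is a subsolution.

\emph{Step 2. The flow keeps $\psi$ approximable.} Take strict $w_i\to\psi$ with $w_i<\psi$. Let $\zeta\ge0$ be small in $C^2$, positive on $\partial B_{R-3}$, and zero outside $B_{R-2}$. Gluing $w_i$ to $\phi-\zeta$ on $\mathcal N$ by the regularized maximum above, we may assume instead that $w_i=\phi$ outside $B_{R-2}$.

By the local estimates, there is $t_1>0$ such that the functions $\mathsf H_tw_i$ are uniformly strict near $\partial B$ for $t\le t_1$. Lemma~\ref{lem:mcf} and the maximum principle show that they stay strict on $\overline B$. The functions $G$ are nonnegative supersolutions of uniformly parabolic equations, with a uniform positive lower bound on $\partial B$. So at each $t\in(0,t_1]$ they have a positive lower bound independent of $i$. Thus $\mathsf H_t\psi$ is strict on $\overline B$ for $0<t\le t_1$.

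\emph{Step 3. An upper bound for $\mathcal H\psi$.} Comparison with paraboloids gives $\mathsf H_t\psi\le\phi+\Lambda_0t$. Choose $\Lambda_1>\Lambda+\Lambda_0+t_1^{-1}\sup_B(\phi-\underline w)$, and put
\[
 \psi'=\max_{0\le t\le t_1}(\mathsf H_t\psi-\Lambda_1t).
\]
This function is approximable, $\psi\le\psi'\le\phi$, and the maximum is never attained at $t_1$.

Let $\varphi$ touch $\psi'$ from above at a point of $B$. If the maximum there is attained at $t=0$, then $\varphi$ touches $\psi$. Otherwise $\varphi$ touches some $\mathsf H_t\psi-\Lambda_1t$ at a point where $\mathcal H(\mathsf H_t\psi)=\partial_t\mathsf H_t\psi=\Lambda_1$. In both cases its derivatives lie in $\mathcal B$. So $\psi'$ is a subsolution, and $\psi'=\psi$.

We conclude that $\mathsf H_t\psi\le\psi+\Lambda_1t$ on $\RR^n$ for $t\le t_1$. Applying $\mathsf H_s$ and letting $t\downarrow0$ gives
\[
 0\le\mathcal H(\mathsf H_s\psi)\le\Lambda_1\qquad\text{in }B,\quad 0<s\le t_1 ,
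\]
where the lower bound comes from strictness. Since $\mathcal Hw=Q\Div(Dw/Q)$, the interior $C^{1,\gamma}$ and $W^{2,r}$ estimates \cite[Theorems~13.1 and~9.11]{GT} bound $\mathsf H_s\psi$ independently of $s$. Near $\partial B$ these functions converge smoothly to $\phi$, so they can be joined to $\phi$ by a cutoff without losing strictness. This proves (i) and the bound.

\emph{Step 4.} The function $\psi$ has a second-order Taylor polynomial at almost every point. Suppose that (ii) fails at such a point $x_0$. Adding $\delta(r^2/2-|x-x_0|^2)$ to the polynomial, with $\delta$ and then $r$ small, gives a strict function that can be glued to $\psi$ in $B_r(x_0)$. The result is a larger subsolution, which is impossible.
\end{proof}

\subsection{The Dirichlet principle}

A \emph{test function} for $\Omega$ is a quasi-admissible function $v$ on a closed ball $\overline B_{r_1}\supset\overline\Omega$ such that $v\le-1$ on $\overline\Omega$, $v=0$ on $\partial B_{r_1}$, and $v$ is radial with $v_r>0$ near $\partial B_{r_1}$. It has no interior maximum, so $v\le0$. Its energy is
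\[
 \EE(v)=\frac1{\omega\alpha^{p-1}}\int q^pH_{k-1}\dd x .
\]

\begin{theorem}\label{thm:dir}
Every test function satisfies $\CC(\Omega)\le\EE(v)$.
\end{theorem}

\begin{proof}
Let $k=1$. The classical $p$-capacitary potential of $\overline\Omega$ is continuous and $p$-superharmonic, so its negative is admissible \cite{JLM}. It is asymptotic to $\mathsf a|x|^{-\alpha}$, where $\mathsf a^{p-1}$ is the normalized variational capacity \cite{KV,AFM}. This proves the claim, and we now assume $k\ge2$.

\emph{Step 1. The obstacles.} Fix $0<t_0<1$ and $0<a<\CC(\Omega)^{1/(p-1)}$. Fix $\gamma\in(0,\alpha)$ so close to $\alpha$ that $p(\gamma+1)>d+1$. For small $\delta>0$ let $\rho=-\delta|x|^{-\gamma}$.

Extend $v-2\delta r_1^{-\gamma}$ to a smooth function on $\RR^n$ that is radial with positive, uniformly bounded derivative outside $B_{r_1}$, and equals $\rho$ outside $B_{2r_1}$. This changes the energy by $O(\delta)$. We call the extension $v$ again. Choose a smooth radial function $\rho_*$ with $\max\{v,\rho(2r_1)\}\le\rho_*<0$ that equals $\rho$ outside $B_{3r_1}$, and set
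\[
 \phi_t=\min\{v+1-t,\rho_*\},\qquad t_0\le t\le1 .
\]
Thus $\phi_1=v$. Define $r_t$ by $\delta r_t^{\alpha-\gamma}=ta$. We have $u_\Omega>0$ everywhere and $u_\Omega>a|x|^{-\alpha}$ far out. So for small $\delta$,
\begin{equation}\label{eq:gap}
 r_t\ge3r_1,\qquad -tu_\Omega<\rho_*\ \text{ on }\overline B_{r_t},\qquad t_0\le t\le1 .
\end{equation}

Next choose a radial function $f\le\rho$ on $\{|x|\ge2r_1\}$ such that $r^{\alpha+1}f'$ is positive with positive derivative, $f=\rho$ far out, and $f(2r_1)<\min v-1$. It suffices to make $r^{\alpha+1}f'$ large at $2r_1$. Let $\underline w=\max\{f,\min v-1\}$, extended by a constant. Take $R>r_t$ for all $t\le1$, and so large that $\underline w=\rho$ on $\mathcal N$.

We apply Proposition~\ref{prop:env} with $j=k-1$, $c=0$, a large $L_0$, and
\[
 \mathcal B_\Lambda=\{M[\hat w]\in\oG_k\}\cup\{\mathcal Hw\ge\Lambda\}.
\]
Here $M[\hat w]$ is the matrix \eqref{eq:M} formed in $\RR^{n+1}$. For small $\eps$, $\underline w$ is a subsolution.

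The function $v$ is strict on $\overline B$ for small $\eps$. To see this, let $A=D^2v+KDv\otimes Dv\in\Gamma_k$ and $\vartheta=\eps^2/Q^2$. Then $\sigma_i(\Pi A\Pi)=\vartheta\sigma_i(A)+(1-\vartheta)\sigma_i(A|_{\nu^\perp})$ is bounded below by a positive constant for $i\le k-1$, while $\Pi A\Pi-S[v]=O(K\eps^2)$.

Let $\psi_t^\Lambda$ be the largest subsolution for $\phi_t$ and $\mathcal B_\Lambda$.

\emph{Step 2. Differentiating the energy.} Put
\[
\begin{aligned}
 \EE_\eps(w)&=\int_BQ^{p-k+1}\sigma_{k-1}(\Pi D^2w\Pi)\dd x,\\
 \mathcal L_\eps w&=\Div\bigl(Q^{p-k-1}T_{k-1}(D^2w)Dw\bigr)=kQ^{p-k-1}\sigma_k(M[\hat w]).
\end{aligned}
\]
The restriction of $M[\hat w]$ to $D\hat w^\perp$ is $S[w]$. Suppose $S[w]\in\oG_{k-1}$ and $\mathcal L_\eps w>0$. Then \eqref{eq:cone} gives $M[\hat w]\in\Gamma_k$, hence also $S[w]\in\Gamma_{k-1}$. Proposition~\ref{prop:env} therefore yields
\begin{equation}\label{eq:sign}
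 \EE_\eps(\psi_t^\Lambda)\ge0,\qquad \mathcal L_\eps\psi^\Lambda_t\le0\quad\text{a.e.\ on }\{\psi^\Lambda_t<\phi_t\}.
\end{equation}

Let $w_s$ be a family that is bounded in each $W^{2,r}$, Lipschitz in $s$ for the supremum norm, and independent of $s$ near $\partial B$. By Appendix~\ref{app:var},
\[
 \EE_\eps(w_{s'})-\EE_\eps(w_s)=-p\int_0^1\!\!\int_B(w_{s'}-w_s)\,\mathcal L_\eps\bigl(w_s+\theta(w_{s'}-w_s)\bigr)\dd x\dd\theta .
\]
Hence $\EE_\eps(w_s)$ is Lipschitz in $s$. For almost every $s$ the difference quotients of $w_s$ converge boundedly a.e., and the last factor converges weakly in $L^2$. Thus
\begin{equation}\label{eq:deriv}
 \frac{\mathrm d}{\mathrm ds}\EE_\eps(w_s)=p\int_B(-\partial_sw_s)\,\mathcal L_\eps w_s\dd x\qquad\text{for a.e. }s .
\end{equation}

\emph{Step 3. Increasing $\Lambda$.} Since $\mathcal Hv>0$ on $\overline B$, we have $\psi_1^\Lambda=v$ for small $\Lambda$. The family $\psi_1^\Lambda$ is nonincreasing in $\Lambda$.

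It is also locally Lipschitz in $\Lambda$. For $\lambda>1$ close to $1$, the dilation $w\mapsto\lambda^{-1}w(\lambda\,\cdot)$ preserves gradients and multiplies Hessians by $\lambda$. So $\lambda^{-1}\psi_1^\Lambda(\lambda\,\cdot)-C(\lambda-1)$, glued to $\underline w$ in $B_{R-1}$, is a subsolution for $\mathcal B_{\lambda\Lambda}$.

The derivative $\partial_\Lambda\psi_1^\Lambda$ vanishes a.e.\ on the contact set. Now \eqref{eq:sign} and \eqref{eq:deriv} give
\begin{equation}\label{eq:step3}
 \EE_\eps(\psi_1^\Lambda)\le\EE_\eps(v)\qquad\text{for all }\Lambda>0 .
\end{equation}

\emph{Step 4. Lowering the obstacle.} Fix $\Lambda$ and drop it from the notation. For $t'>t$ the function $\max\{\underline w,\psi_t-(t'-t)\}$ is a subsolution for $\phi_{t'}$. Hence $0\le-\partial_t\psi_t\le1$. Almost everywhere, $-\partial_t\psi_t=1$ on $\{\psi_t=v+1-t\}$, and $\partial_t\psi_t=0$ on $C_t=\{\psi_t=\rho_*\}$. By \eqref{eq:sign} and \eqref{eq:deriv},
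\begin{equation}\label{eq:step4}
 \frac{\mathrm d}{\mathrm dt}\EE_\eps(\psi_t)\ge p\int_{B\setminus C_t}\mathcal L_\eps\psi_t\dd x .
\end{equation}

We claim that $C_t\cap\overline B_{r_t}=\emptyset$ for all $t\in[t_0,1]$ when $\eps$ is small and $\Lambda$ is large. Otherwise, take a sequence of counterexamples with $\eps\to0$, $\Lambda\to\infty$, and $t$ convergent. A subsequence of the envelopes converges uniformly to a function $z$, which we extend by $\rho$. For a fixed test function, the alternative $\mathcal H\ge\Lambda$ is eventually impossible. So $z$ is admissible, and $z/t$ is a competitor in \eqref{eq:cap}. Then $z\le-tu_\Omega$, while $z=\rho_*$ somewhere on $\overline B_{r_t}$. This contradicts \eqref{eq:gap}.

The integral of $\mathcal L_\eps\psi_t$ over $B$ is the flux of $\rho$ through $\partial B$. On $C_t$ we have $\mathcal L_\eps\psi_t=\mathcal L_\eps\rho$ a.e., and $\mathcal L_\eps\rho>0$ on $B\setminus B_{r_t}$. So the integral in \eqref{eq:step4} is at least the flux of $\rho$ through $\partial B_{r_t}$. As $\eps\to0$, this flux converges uniformly in $t$ to
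\[
 \omega\binom{n-1}{k-1}\bigl(\gamma\delta r_t^{\alpha-\gamma}\bigr)^{p-1}=\omega\binom{n-1}{k-1}(\gamma ta)^{p-1}.
\]
By Lemma~\ref{lem:quasi} and dominated convergence, $\EE_\eps(v)\to\binom{n-1}{k-1}\int_Bq^pH_{k-1}$. Integrating \eqref{eq:step4} and using \eqref{eq:sign} and \eqref{eq:step3}, we obtain
\[
 (1-t_0^p)(\gamma a/\alpha)^{p-1}\le\EE(v).
\]
Let $\delta\to0$. Then let $t_0\to0$, $\gamma\to\alpha$ and $a\to\CC(\Omega)^{1/(p-1)}$.
\end{proof}

\section{The monotonicity}\label{sec:mono}

In this section $j=k$ and $c=d/k$. We assume $1<\beta<d$ and $\beta\ge p-1$. As $\eps\to0$, the equation $\sigma_k(S[w])=0$ becomes $F=q$, the level-set form of the flow with speed $H_{k-1}/H_k$.

\subsection{Two divergence identities}

Let $\vartheta=\eps^2/Q^2$. Where $q>0$, the tangential block of $S[w]$ is $qh$. By \eqref{eq:rank} and \eqref{eq:V},
\begin{equation}\label{eq:S}
 k\sigma_k(S[w])=\binom{n-1}{k-1}q^{k-1}\bigl[dq(H_k-qH_{k-1})+k\vartheta N_{k-1}\bigr].
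\end{equation}
The field $Z=e^{-dw}(q/Q)^kV_{k-1}$ is regular across the critical set. From \eqref{eq:V} and \eqref{eq:S},
\begin{equation}\label{eq:Z}
 \Div Z=k\binom{n-1}{k-1}^{-1}e^{-dw}Q^{-k}\sigma_k(S[w]).
\end{equation}

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $\lambda>0$ put
\[
 a(q)=\beta q^{\beta-1}\chi(q/\lambda),\qquad A(q)=\int_0^qa(s)\dd s,\qquad b=qa-A .
\]
Then
\begin{equation}\label{eq:a}
 b'=qa',\qquad qa'\ge(\beta-1)a,\qquad \beta A\le qa,\qquad q^\beta-(2\lambda)^\beta\le A\le q^\beta .
\end{equation}
For $\eta\in\{0,\alpha\}$ define
\[
 Y_\eta=e^{-(d-\beta+\eta)w}(aV_k-bV_{k-1}),\qquad
 \mathcal D_\eta=\Div Y_\eta+\eta e^{-(d-\beta+\eta)w}qAH_{k-1}.
\]
By \eqref{eq:V},
\begin{equation}\label{eq:D}
\begin{aligned}
 e^{(d-\beta+\eta)w}\mathcal D_\eta={}&(d-1)aH_{k+1}-dbH_k+a'(N_k-qN_{k-1})\\
 &-(d-\beta+\eta)q(aH_k-bH_{k-1})+\eta qAH_{k-1}.
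\end{aligned}
\end{equation}

\begin{lemma}\label{lem:D}
At a point where $H_{k-1}>0$,
\begin{equation}\label{eq:Dineq}
\begin{aligned}
 e^{(d-\beta+\eta)w}\mathcal D_\eta\le{}&-(d-1)a(FH_k-H_{k+1})+a'(F-q)N_{k-1}\\
 &+CaH_{k-1}\bigl(q|F-q|+|F-q|^2\bigr).
\end{aligned}
\end{equation}
If $\eps/\lambda$ is small, then $\mathcal D_\eta\le C\eps^2H_{k-1}$ at every point where $w\ge0$, $q\le L_0$ and $S[w]\in\partial\Gamma_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:newton}, the right side of \eqref{eq:D} is at most the first two terms on the right of \eqref{eq:Dineq} plus $H_{k-1}\mathsf P(F)$, where
\[
 \mathsf P(F)=(d-1)aF^2-dbF-(d-\beta+\eta)q(aF-b)+\eta qA .
\]
We have $\mathsf P(q)=q(\beta A-qa)\le0$, $|\mathsf P'(q)|\le Caq$, and $\mathsf P''=2(d-1)a$. This proves \eqref{eq:Dineq}.

For the second assertion we may assume $q>\lambda$, so that $\vartheta$ is small. Note that $h\in\oG_{k-1}$. If $H_{k-1}>0$, then \eqref{eq:S} gives $k\vartheta N_{k-1}=-dq(F-q)H_{k-1}$. With \eqref{eq:a},
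\[
 a'(F-q)N_{k-1}\le-\frac{d(\beta-1)}{k\vartheta}\,aH_{k-1}(F-q)^2 .
\]
Completing the square in \eqref{eq:Dineq} leaves at most $C\vartheta q^2aH_{k-1}\le C\eps^2H_{k-1}$.

If $H_{k-1}=0$, then $H_k\le0$, and $N_{k-1}\le0$ by \eqref{eq:V}. By \eqref{eq:S} both vanish. Hence $h\in\partial\Gamma_k$, which gives $H_{k+1}\le0$ and $N_k\le0$. Now \eqref{eq:D} shows that $\mathcal D_\eta\le0$.
\end{proof}

\subsection{The effective inequalities}

Fix $L>\max\{2,1/r_0\}$. Fix $\mu\in(0,1)$ with $p(\mu\alpha+1)>d+1$, and then a large height $\ell$. The parameters $\tau,\lambda,\eps$ are chosen small, in this order, and $o(1)$ denotes a quantity made arbitrarily small by these choices. Put
\[
 \phi_1(x)=\int_0^{\dist(x,\Omega)}\min\{s/\tau,L\}\dd s,\qquad
 \phi_2(x)=\ell+\mu\log|x|\quad(|x|\ge1).
\]
Extend $\phi_2$ to a smooth, radially nondecreasing, $2$-Lipschitz function. Let $\phi=\min\{\phi_1,\phi_2\}$. The function $\phi_1$ is the infimal convolution of $L\dist(\cdot,\Omega)$ with $|x|^2/2\tau$, so $\phi$ is semiconcave.

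Fix a smooth function $\zeta$ on $(0,\infty)$ that vanishes on $[2,\infty)$ and satisfies $0<-t\zeta'(t)\le(1-\mu)/2$ on $(0,2)$, with equality on $(0,1]$. Set $g_s=\phi_2-\zeta(|x|/s)$. For $|x|\ge1$,
\[
 \mu\le|x||Dg_s|\le(1+\mu)/2<1 .
\]
Now $\diag(h,-dq/k)\in\Gamma_k$ exactly when $h\in\Gamma_k$ and $F>q$. So the functions $g_s$ are strict on any fixed compact part of $\{|x|\ge1\}$ for small $\eps$, uniformly in $s\ge1$.

Choose $s_0>R_0+2$ with $g_{s_0}<0$ on $\partial B_{R_0+2}$, and let $R=4s_0+3$. Let $\underline w=0$ in $B_{R_0+2}$ and $\underline w=\max\{0,g_{s_0}\}$ outside. Outside $B_{R_0+2}$ we have $\phi_1\ge|x|-R_0-1\ge\underline w+1$. Hence $\underline w\le\phi$, with equality outside $B_{2s_0}$.

Let $\psi$ be given by Proposition~\ref{prop:env}, with $\mathcal B$ the set of all pairs. Then $\psi\ge0$, $\psi=0$ on $\overline\Omega$, and $S[\psi]\in\partial\Gamma_k$ a.e.\ on $\{\psi<\phi\}$. Until the end of the proof of the inequality, $q$, $H_j$, $Z$ and $\mathcal D_\eta$ refer to $\psi$. Lemma~\ref{lem:quasi}, Proposition~\ref{prop:env}(i), and weak continuity of minors applied with a cutoff in $q$, give
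\begin{equation}\label{eq:mass}
 \int_BH_{k-1}\dd x\le\omega R^{d+1}.
\end{equation}
Set
\[
 r_*=\min\{|x|:\psi(x)=\phi_2(x)\},\qquad B_*=B_{2r_*},\qquad \varrho=r_*e^{-\phi_2(r_*)} .
\]
We have $r_*\le2s_0$. Since $\psi\le L(|x|+R_0)$, we also have $r_*\to\infty$ as $\ell\to\infty$.

\begin{lemma}\label{lem:round}
If $\ell$ is large, then $\psi=\phi_2$ outside $B_*$.
\end{lemma}

\begin{proof}
Let $U$ be an open half-space disjoint from $B_{R_0}$, and let $x'$ be the mirror image of $x\in U\cap\overline B$. Then $|x'|\le|x|$ and $\phi(x')\le\phi(x)$. Gluing $\psi(x')$ to $\psi$ in $U$ shows that $\psi(x')\le\psi(x)$. As in Lemma~\ref{lem:perron}, it follows that $\psi\ge\phi_2(r_*)$ for $|x|\ge r_*+2R_0$.

On the sphere $|x|=r_*+2R_0$ we have $g_{r_*}\le\phi_2(r_*)\le\psi\le\phi_1$, because $r_*$ is large and $\zeta(3/2)>0$. Outside this sphere $\phi_1$ grows faster than $g_{r_*}$ along rays, so $g_{r_*}\le\phi$ there. Gluing gives $\psi\ge g_{r_*}$, and $g_{r_*}=\phi_2$ outside $B_*$.
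\end{proof}

\begin{lemma}\label{lem:bdry}
With $\WW=\WW_\beta(\Omega)$ and $\eta\in\{0,\alpha\}$,
\begin{equation}\label{eq:bdry}
 \frac1\omega\int_{\{\psi=\phi_1\}}(\mathcal D_\eta)_+\dd x\le\WW+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $t=\dist(x,\Omega)$. On $\overline\Omega$ we have $q=0$ and $\mathcal D_\eta=0$.

Where $t>L\tau$, the obstacle $\phi_1$ is touched from above by a cone $L|x-x_1|+\text{const}$ with $|x-x_1|>r_0$. At a contact point of twice differentiability this gives $S[\psi]\le L\diag(r_0^{-1}I,-dL/k)$. This matrix is not in $\oG_k$, so the contact set has measure zero in this region.

Where $0<t<L\tau$, almost every contact point has $q=t/\tau$, $N_j=H_j/\tau$, and $h\in\oG_{k-1}$, where $h$ is the shape operator of the parallel hypersurface. By \eqref{eq:D},
\[
 \mathcal D_\eta\le\tau^{-1}a'(q)(H_k-qH_{k-1})_++C,
\]
with $C$ independent of $\tau$ and $\lambda$. The first term vanishes unless $h\in\Gamma_k$. The function $(H_k-qH_{k-1})_+\mathbf 1_{\Gamma_k}(h)$ is continuous, and $\int_0^La'\le\beta L^{\beta-1}$. In normal coordinates the integral is therefore at most
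\begin{equation}\label{eq:layer}
 \int_{\Sigma_+}\int_0^La'(q)(F-q)_+\dd q\;H_{k-1}\dd S+o(1).
\end{equation}
The inner integral equals $A(F)\le F^\beta$.
\end{proof}

\begin{proposition}\label{prop:eff}
Suppose that \eqref{eq:bdry} holds with a constant $\WW$. Let
\[
 \dd m=\frac\alpha\omega\,e^{-(d+\alpha)\psi}qH_{k-1}\dd x,\qquad c_\mu=\beta\mu^{\beta-1}-(\beta-1)\mu^\beta>0 .
\]
Then, with $C$ independent of $\ell$,
\begin{align}
 c_\mu\varrho^{d-\beta}&\le\WW+o(1),\label{eq:e1}\\
 \int_{B_*}(qe^\psi)^\beta\dd m&\le\WW+Ce^{-\alpha\ell}\varrho^{d-\beta}+o(1),\label{eq:e2}\\
 m(B_*)&\le2^{d(1-\mu)}\varrho^d+o(1).\label{eq:e3}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:D} and \eqref{eq:mass}, the set $\{\psi<\phi\}$ contributes at most $o(1)$ to $\int_{B_*}\mathcal D_\eta$. The set $\{\psi=\phi_1\}$ contributes at most $\omega\WW+o(1)$.

The set $\{\psi=\phi_2\}\cap B_*$ lies in the annulus $r_*\le|x|\le2r_*$, and $\mathcal D_\eta$ agrees a.e.\ on it with its value for $\phi_2$. For the function $\phi_2$, the flux of $Y_\eta$ through $\partial B_r$ is
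\[
 \Phi_\eta(r)=\omega c_\mu e^{-\eta\phi_2(r)}\bigl(re^{-\phi_2(r)}\bigr)^{d-\beta}+o(1),
\]
where the error is small in $C^1([1,R])$. By Lemma~\ref{lem:round}, $\int_{B_*}\Div Y_\eta=\Phi_\eta(2r_*)$.

The function $\Phi_0$ is increasing. So for $\eta=0$ the outer contact set contributes at most $\Phi_0(2r_*)-\Phi_0(r_*)$. Hence $\Phi_0(r_*)\le\omega\WW+o(1)$, which is \eqref{eq:e1}.

For $\eta=\alpha$ the outer contact set contributes at most $Ce^{-\alpha\ell}\varrho^{d-\beta}+o(1)$, and $\Phi_\alpha(2r_*)\ge0$. This gives \eqref{eq:e2} with $A(q)$ in place of $q^\beta$. The difference is $o(1)$ by \eqref{eq:a} and \eqref{eq:mass}.

Finally, $\Div Z\ge0$ by \eqref{eq:Z}. Multiplying by $1-e^{-\alpha\psi}\in[0,1]$ and integrating over $B_*$ gives
\[
 \int_{B_*}(q/Q)^k\dd m\le\frac1\omega\int_{\partial B_*}Z\cdot\nu\dd S\le2^{d(1-\mu)}\varrho^d .
\]
Since $q-q(q/Q)^k\le k\eps$, \eqref{eq:mass} yields \eqref{eq:e3}.
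\end{proof}

\subsection{The boundary inequality and rigidity}

\begin{proof}[Proof of the inequality in Theorem~A]
Let $w_i\to\psi$ be the strict functions of Proposition~\ref{prop:env}(i). They are quasi-admissible. Hence $e^{-\alpha\phi_2(R)}-e^{-\alpha w_i}$ becomes a test function after division by a number that tends to $1-e^{-\alpha\phi_2(R)}\ge1-e^{-\alpha\ell}$.

The energies converge. This follows from weak continuity of minors away from $q=0$, and from Lemma~\ref{lem:quasi} and \eqref{eq:mass} near $q=0$. Since $p\alpha=d+\alpha-(p-1)$, Theorem~\ref{thm:dir} gives
\[
 (1-e^{-\alpha\ell})^p\,\CC(\Omega)\le\frac\alpha\omega\int_Be^{-p\alpha\psi}q^pH_{k-1}\dd x=\int_B(qe^\psi)^{p-1}\dd m .
\]
Outside $B_*$ we have $\psi=\phi_2$. That part of the integral is at most
\[
 Ce^{-p\alpha\ell}\int_1^\infty r^{d-p(\mu\alpha+1)}\dd r\le Ce^{-p\alpha\ell}.
\]
On $B_*$, H\"older's inequality bounds the integral by
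\[
 m(B_*)^{1-\frac{p-1}\beta}\Bigl(\int_{B_*}(qe^\psi)^\beta\dd m\Bigr)^{\frac{p-1}\beta}.
\]
Apply Proposition~\ref{prop:eff} and let the $o(1)$ terms tend to zero. Then let $\ell\to\infty$, and finally $\mu\to1$. Since $c_\mu\to1$, we obtain
\begin{equation}\label{eq:final}
 \CC(\Omega)\le\WW^{\frac d{d-\beta}\left(1-\frac{p-1}\beta\right)+\frac{p-1}\beta}=\WW^{\frac{d-p+1}{d-\beta}} .
\end{equation}
With Lemma~\ref{lem:bdry} this proves \eqref{eq:main} for $\beta>1$. If $p\le2$, the case $\beta=1$ follows by letting $\beta\downarrow1$, since $F$ is bounded on $\Sigma_+$. For a ball of radius $R$ both sides of \eqref{eq:main} equal $R^{d-\beta}$.
\end{proof}

\begin{proof}[Proof of the equality case]
Let $\beta>1$, and suppose that $x_0\in\Sigma_+$ is not umbilic. We lower $\phi_1$ near $\partial\Omega$ so that \eqref{eq:bdry} holds with some $\WW<\WW_\beta(\Omega)$. Then \eqref{eq:final} shows that \eqref{eq:main} is strict.

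Choose a smooth $q_1:\partial\Omega\to(0,L]$ with $q_1(x_0)=F(x_0)$ and $q_1>F$ on $\Sigma_+\setminus\{x_0\}$, such that $q_1=L$ outside a compact subset of $\Sigma_+$. Use normal coordinates $(y,t)$ on the collar $0\le t\le3L/K$, where $K$ is large, and let
\[
 \phi_0=q_1(y)t+Kt^2/2 .
\]
The level sets of $\phi_0$ have shape operator $h(y)+O(t)$, uniformly in $K$. Indeed, their tangent planes are tilted by $O(t)$, and $Kt^2\le3Lt$. Also $|D\phi_0|\ge q_1+Kt$.

For $q>0$, the condition $\diag(h,-dq/k)\in\oG_k$ means that $h\in\Gamma_k$ and $F\ge q$. Hence, for large $K$, the function $\phi_0$ satisfies it only at $x_0$. At that point $F=q$ and $FH_k>H_{k+1}$. So \eqref{eq:Dineq} shows that $\mathcal D_\eta<0$ for $\phi_0$ at $x_0$, uniformly for small $\lambda$.

Let $q_0=q_1-\delta$ with $\delta>0$ small, and put
\[
 \phi_3(y,t)=\int_0^t\min\{s/\tau,\ q_0(y)+Ks\}\dd s .
\]
For $t\le t_*(y):=\tau q_0(y)/(1-K\tau)$ we have $\phi_3=t^2/2\tau$. For $t\ge t_*$,
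\[
 \phi_3=q_0t+\frac{Kt^2}2-\frac{\tau q_0^2}{2(1-K\tau)},
\]
and this expression tends to $\phi_0$ in $C^2$ as $\delta,\tau\to0$. For small $\tau$ we have $\phi_3\le\phi_1$ when $t\le L\tau$, and $\phi_3>\phi_1$ near $t=3L/K$.

Replace $\phi_1$ by $\min\{\phi_1,\phi_3\}$ in the collar, which we may assume to lie in $B_{R_0}$. The new obstacle is nonnegative, Lipschitz and semiconcave, and it is unchanged outside $B_{R_0}$. So the construction of $\psi$, Lemma~\ref{lem:round} and Proposition~\ref{prop:eff} remain valid, with a larger $L_0$.

At almost every contact point with $\phi_3$ in $\{t>t_*\}$ we have $S[\phi_3]\in\oG_k$. By compactness, if $\delta$ is fixed small enough and $\tau,\lambda,\eps$ are small, all such points are close to $x_0$ and have $\mathcal D_\eta<0$. Contact with the old obstacle in $\{t>L\tau\}$ still has measure zero. Only the region $t\le t_*$ remains, and \eqref{eq:layer} holds with the upper limit $L$ replaced by $q_0(y)$. As $a'\to\beta(\beta-1)q^{\beta-2}$ in $L^1(0,L)$, we obtain \eqref{eq:bdry} with
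\[
 \WW=\frac1\omega\int_{\Sigma_+}\int_0^{q_0}\beta(\beta-1)q^{\beta-2}(F-q)_+\dd q\;H_{k-1}\dd S .
\]
Since $q_0<F$ near $x_0$, this is smaller than $\WW_\beta(\Omega)$.

Equality in \eqref{eq:main} therefore forces $\Sigma_+$ to be totally umbilic. It is nonempty, because it contains a point farthest from the origin. On each component of $\Sigma_+$ the curvature is a positive constant. So the component is both open and closed in $\partial\Omega$, and it is a round sphere. If $\partial\Omega$ is connected, $\Omega$ is a ball.
\end{proof}

\section{The range of exponents}\label{sec:range}

\begin{proof}[Proof of Theorem~B]
\emph{The case $\beta<1$.} Let smooth strictly convex bodies $\Omega_i$ converge to a cube. Their capacities are bounded below by \eqref{eq:radial}. Curvature measures are weakly continuous \cite[Chapter~4]{Sch}. Thus $H_k\dd S$ converges to a measure carried by the $(d-1)$-dimensional faces, and $H_{k-1}\dd S$ converges to a measure that does not charge these faces. Apply H\"older's inequality to $\int H_k^\beta H_{k-1}^{1-\beta}$ on a small neighborhood of these faces and on its complement. This shows that $\WW_\beta(\Omega_i)\to0$.

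\emph{The case $\beta<p-1$.} Let $\Omega$ consist of $m$ balls of radius $r\ll1/m$, centered at equally spaced points of a unit circle. Then $\WW_\beta(\Omega)=mr^{d-\beta}$. Let $\rho$ be the distance to the circle. Fix $\delta>0$, let $\gamma=(d-1+\delta)/(p-1)$, and let $f'(\rho)=\rho^{-\gamma}$. Then
\[
 M[f(\rho)]=\rho^{-\gamma-1}\diag\Bigl(I_{n-2},\,O(\rho),\,-\frac{d-1+\delta}{k}\Bigr).
\]
So $\sigma_k(M[f(\rho)])<0$ for $0<\rho\le\rho_0$, where $\rho_0$ depends only on $n,k,\delta$. By comparison on shells, the nondecreasing function $\mathsf m(t)=\max_{\rho\le t}(-u_\Omega)$ is a convex function of $f(t)$ on $(0,\rho_0]$. Below, $c>0$ is independent of $m$ and $r$.

Let $t_1=\pi/m\le\rho_0/8$. Every point with $\rho\le t_1$ is within $2t_1$ of a center. Comparison with radial solutions in the balls of radius $4t_1$ about the centers gives
\[
 \mathsf m(4t_1)-\mathsf m(t_1)\ge c\bigl(1+\mathsf m(4t_1)\bigr)(rm)^\alpha .
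\]
Suppose that $\mathsf m(4t_1)\ge-\frac12$. Since $f(4t_1)-f(t_1)$ is a constant multiple of $m^{\gamma-1}$, convexity yields
\[
 -\mathsf m(\rho_0/2)\ge\mathsf m(\rho_0)-\mathsf m(\rho_0/2)\ge c\,r^\alpha m^{\alpha+1-\gamma}.
\]
The tube $\{\rho\le\rho_0/2\}$ contains a ball of fixed radius. As $(p-1)(\alpha+1)=d$, \eqref{eq:radial} gives
\[
 \CC(\Omega)\ge c\,r^{d-p+1}m^{1-\delta}.
\]
If instead $\mathsf m(4t_1)<-\frac12$, then \eqref{eq:radial} gives a lower bound for $\CC(\Omega)$ independent of $r$, and the same inequality holds for small $r$. Hence the quotient of the two sides of \eqref{eq:main} is at least
\[
 c\,m^{(1-\delta)\frac{d-\beta}{d-p+1}-1}.
\]
For $\beta<p-1$ and small $\delta$, this tends to infinity with $m$.
\end{proof}

\appendix
\section{Comparison with classical potentials}\label{app:comp}

\begin{proposition}
If $u$ satisfies \textup{(P1)--(P3)}, then $u\le u_\Omega$. In particular, under \textup{(P5)} we have $\mathsf a^{p-1}\le\CC(\Omega)$.
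\end{proposition}

\begin{proof}
Extend $u$ by $1$ and let $z=-u_\Omega$. If the claim fails, then $\sup(z+u^\gamma)>0$ for some $\gamma>1$. By \eqref{eq:rank}, (P2) and (P3),
\begin{equation}\label{eq:power}
 \sigma_k(M[-u^\gamma])<0\qquad\text{wherever }Du\ne0 .
\end{equation}
We treat critical points by a translation argument in the spirit of \cite{BaBu}. For small $y$, the maximum
\[
 \mathsf m(y)=\max_x\bigl(z(x+y)+u^\gamma(x)\bigr)
\]
is attained only in a fixed compact subset of $E$. Admissibility of $z$ and \eqref{eq:power} force $Du=0$ at every maximum point. Since $u\in C^1$, it follows that $\mathsf m(y')\ge\mathsf m(y)-o(|y-y'|)$ uniformly. So $\mathsf m$ is constant near $0$.

Let $X$ be the compact set of maximum points for $y=0$. If $x_0\in X$, then $z(x_0+y)\le\mathsf m(y)-u^\gamma(x_0)=z(x_0)$ for small $y$. Hopf's argument, with the barriers $-|x-x_1|^{-\gamma'}$ for $\gamma'>\alpha$, shows that an admissible function is constant near a local maximum. So $z$ is locally constant on a neighborhood $U\Subset E$ of $X$.

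Take $x_1\notin\overline U$. For small $\delta>0$, the function $z+u^\gamma+\delta|x-x_1|^2$ has an interior maximum in $U$. There $Du\ne0$ and $D^2(-u^\gamma)\ge2\delta I$, contradicting \eqref{eq:power}.
\end{proof}

\section{The first variation of the energy}\label{app:var}

This is the computation of \cite[Appendix~B]{WY}, with $Q$ in place of $|Dw|$. Let $k\ge2$, write $\sigma_j$ and $T_j$ for the functions of $D^2w$, and put $G(Q)=\int_1^Qs^{p-k}\dd s$. Then $D[G(Q)]=Q^{p-k-1}D^2w\,Dw$, and
\begin{align*}
 Q^{p-k+1}\sigma_{k-1}(\Pi D^2w\Pi)
 &=Q^{p-k+1}\sigma_{k-1}-Q^{p-k-1}\langle T_{k-2}D^2w\,Dw,Dw\rangle\\
 &=\bigl(1+pG(Q)\bigr)\sigma_{k-1}-\Div\bigl(G(Q)T_{k-2}Dw\bigr).
\end{align*}
For a compactly supported variation $\varphi$, the divergence term does not contribute. Integrating the variation $\tr(T_{k-2}D^2\varphi)$ of $\sigma_{k-1}$ by parts, we find
\[
 \delta\EE_\eps(w)\varphi=p\int_BQ^{p-k-1}\bigl\langle(\sigma_{k-1}I-T_{k-2}D^2w)Dw,D\varphi\bigr\rangle\dd x=-p\int_B\varphi\,\mathcal L_\eps w\dd x .
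\]
Since $Q\ge\eps$, the formula extends to $w,\varphi\in\mathcal X$ by mollification.

\end{document}
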